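# The decomposition bound for MIMO interference channels without genie chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Sun and Jafar introduced genie chains to prove that certain $K$-user $M\times N$ interference channels have $MN/(M+N)$ degrees of freedom per user. We give a short proof that constructs no genies. A greedy argument reduces the converse to an inequality between dimensions of subspaces, and counting equations and unknowns proves that inequality. The proof applies whenever $M^2+N^2-(K-1)MN\le\gcd(M,N)^2$. This includes every configuration in which a genie chain can exist, and the whole regime in which the decomposition bound exceeds the counting bound.

## 1. Results

There are $K\ge2$ users, with $M=M_T$ antennas per transmitter and $N=M_R$ per receiver. We do not assume $M\le N$. Receiver $j$ observes
$$Y_j=\sum_i H_{ji}X_i+Z_j .$$
The matrices $H_{ji}\in\mathbb C^{N\times M}$ are constant and known, the noise is standard complex Gaussian, and each input has average power at most $\rho$. Transmitter $i$ encodes an independent uniform message $W_i$ for receiver $i$.

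A tuple $(d_1,\dots,d_K)$ is *achievable* if some sequence of codes has $\rho\to\infty$, vanishing error probability, and rates with $R_i/\log\rho\to d_i$. The degrees of freedom (DoF) per user, $d$, is the pre-log of the symmetric capacity. "Almost every $H$" refers to Lebesgue measure. Put
$$q=M^2+N^2-(K-1)MN,\qquad g=\gcd(M,N).$$

### Previous work

Ghasemi, Motahari and Khandani [2] proved the *decomposition bound*
$$d\ge \frac{MN}{M+N}\quad\text{for almost every }H. \tag{1}$$
As in [1], we take (1) as known; the problem is the converse. Since [2] is written for real channels, the appendix checks its scheme over $\mathbb C$.

A matching converse was known for integer antenna ratios smaller than $K$ [3], for $K\ge(M+N)/g$ [2], and for $K=3$ at the ratios $p/(p+1)$ [4]. The main results of Wang, Sun and Jafar are:

* **[1, Theorem 1].** If there is a genie chain of $M$ steps satisfying its linear independence requirements, then $d=MN/(M+N)$.
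* **[1, Theorem 2].** For $K=4$, we have $d=MN/(M+N)$ whenever $M/N>3/8$ lies in
$$\mathcal P=\{\tfrac ab\in[\tfrac12,1):b\le20\}\ \cup\ [\tfrac25,\tfrac12)\ \cup\ \{\tfrac{2c-1}{5c-2}:c=2,3,\dots\}\ \cup\ \{\tfrac8{21}\}.$$

The proof of the second theorem uses two recursive algorithms and a separate eight-step chain. The independence requirements are checked by computer for bounded $M,N$. The authors conjecture that (1) is tight in most of their "Regime 2", where $MN/(M+N)\ge(M+N)/(K+1)$. This is the region $q\le0$.

Liu and Yang [5] use a recursive construction of genie trees. For $q>0$ they obtain a piecewise linear bound that meets (1) at isolated ratios. For $q<0$ they obtain tightness on a recursively defined set of ratios which, as they note, omits two ratios in $\mathcal P$.

### What is new

**Theorem A.** *Suppose $q\le g^2$. For almost every $H$, every achievable tuple satisfies*
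$$d_1+\dots+d_K\le \frac{KMN}{M+N}.$$
*Consequently $d=MN/(M+N)$.*

The hypothesis depends only on $K$ and $M/N$. For $K=4$ it holds on all of $\mathcal P$:

* $q<0$ whenever $2/5\le M/N\le1$;
* the pair $(2c-1,5c-2)$ has $q=-c^2+3c-1\le1$;
* the pair $(8,21)$ has $q=1$.

So Theorem A contains [1, Theorem 2]. It also proves the conjecture on all of Regime 2, for every $K$. The conditional result [1, Theorem 1] is recovered as follows.

**Theorem B.** *If a channel $H$ admits a genie chain, then $d\le MN/(M+N)$ for that channel. Moreover $q\le g^2$, so Theorem A already covers its antenna configuration.*

The proof of Theorem A consists of the three lemmas in Section 2. It needs no genies, no division into ranges of $M/N$, and no computer checks. Section 3 is needed only for Theorem B.

### Credit for the ideas

Lemma 2 is a pre-log counterpart of the finiteness criterion of Anantharam, Jog and Nair [6], which extends that for Brascamp–Lieb inequalities [7]. We replace their double induction by one greedy chain. This chain is a version of the Harder–Narasimhan filtration of a submodular function (see [8, §1.3]).

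Condition (2) below is semistability of a quiver representation (see [9]). A related balance condition appears in Sun's work on distributed linear computation over finite fields [10]. The count in Lemma 3 is the properness count of [11–13], used with unequal transmit and receive dimensions. Lemma 4 uses a reflection in the sense of [14]. We use none of these results as a black box.

## 2. Proof of Theorem A

Let $x=(x_1,\dots,x_K)\in(\mathbb C^M)^K$, and let
$$A_jx=\sum_{i\ne j}H_{ji}x_i$$
be the interference at receiver $j$. Call $H$ *expanding* if
$$M\sum_j\dim A_jV\ \ge\ N\dim V\qquad\text{for all }V=V_1\oplus\dots\oplus V_K,\quad V_i\subseteq\mathbb C^M. \tag{2}$$
We show that every expanding channel obeys the converse, and that almost every channel is expanding.

Let $E_i$ be the space of linear forms in $x_i$, and let $E=E_1\oplus\dots\oplus E_K$. Let $S_j\subseteq E$ be the span of the rows of $A_j$. A subspace $F\subseteq E$ is *split* if $F=\bigoplus_i(F\cap E_i)$.

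A nonnegative real function $f$ on the subspaces of $E$, with $f(0)=0$, is *admissible* if it is

* **submodular:** $f(S)+f(T)\ge f(S+T)+f(S\cap T)$ for all $S,T$; and
* **additive:** $f(F)=\sum_i f(F\cap E_i)$ for all split $F$.

### Step 1. Codes give an admissible function

**Lemma 1.** *For any $H$ and any achievable tuple, there is an admissible $f$ with*
$$f(E_j)=d_j,\qquad f(S_j)\le N-d_j\qquad\text{for all }j.$$

*Proof.* Signals denote whole blocks of length $n$, and matrices act letter by letter. Constants in $O(n)$ do not depend on $\rho$ or on the code.

First move a little noise to the inputs. Fix $\sigma>0$ so small that each $I-\sigma^2\sum_iH_{ji}H_{ji}^*$ is positive definite, and let $Z'_j$ be Gaussian noise with that covariance. Let $\tilde X_i$ be $X_i$ plus white Gaussian noise of variance $\sigma^2$, all noises being independent. We may take
$$Y_j=H_{jj}\tilde X_j+A_j\tilde X+Z_j',$$
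since this preserves the joint law of each $Y_j$ with the messages.

For a subspace $S\subseteq E$, fix a matrix $B_S$ whose rows form a basis of $S$, and set
$$f(S)=\lim\frac{h(B_S\tilde X)}{n\log\rho},\qquad f(0)=0.$$
All limits are taken along one fixed free ultrafilter on the sequence of codes, so every bounded sequence converges. The numerator is at least $-O(n)$, because of the noise, and at most $n\dim S\,\log\rho+O(n)$, by the power constraint. Thus $0\le f(S)\le\dim S$.

A change of basis changes the numerator by $O(n)$, so $f$ does not depend on the bases. Additivity follows from independence of the $\tilde X_i$. For submodularity, extend a basis of $S\cap T$ to bases of $S$ and of $T$, and use $h(a,b)+h(a,c)\ge h(a,b,c)+h(a)$.

Fano's inequality and data processing give
$$nR_j-o(n\log\rho)\le I(W_j;Y_j)\le I(W_j;\tilde X_j)\le nR_j .$$
Since $I(W_j;\tilde X_j)=h(\tilde X_j)+O(n)$, we get $f(E_j)=d_j$. Also,
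$$I(W_j;Y_j)\le I(\tilde X_j;Y_j)=h(Y_j)-h(A_j\tilde X+Z'_j)\le nN\log\rho-h(B_{S_j}\tilde X)+O(n).$$
For the last step, change receive coordinates so that $A_j$ consists of $B_{S_j}$ followed by zero rows. The pure-noise coordinates contribute $O(n)$, and we condition the others on $Z_j'$. Dividing by $n\log\rho$ gives $d_j\le N-f(S_j)$. ∎

### Step 2. Entropies reduce to dimensions

For a split subspace $F$, put $r_F(S)=\dim S-\dim(S\cap F)$. The common kernel of the forms in $F$ has the form $V=V_1\oplus\dots\oplus V_K$, and $r_F(S)$ is the dimension of the restriction of $S$ to $V$. In particular,
$$r_F(E)=\dim V,\qquad r_F(S_j)=\dim A_jV. \tag{3}$$

**Lemma 2.** *For every admissible $f$ there are finitely many split subspaces $F_k$ and weights $p_k\ge0$ such that*
$$f(S)\ge\sum_kp_k\,r_{F_k}(S)\quad\text{for all }S\subseteq E,\qquad\text{with equality for }S=E.$$

*Proof.* We build a chain $0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_m=E$ greedily. An *extension* of a split subspace $F$ is a subspace $G$ with $F\subsetneq G\subseteq F+E_i$ for some $i$. It is again split. Its *price* is
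$$\frac{f(G)-f(F)}{\dim G-\dim F}.$$
Let $F_{k+1}$ be a cheapest extension of $F_k$, and let $\mu_k$ be its price.

*A cheapest extension exists.* Fix $i$, and let $\mu$ be the infimum of the prices for this $i$. It is finite because $f\ge0$. On the subspaces between $F$ and $F+E_i$, the function
$$\varphi(G)=f(G)-f(F)-\mu(\dim G-\dim F)$$
is nonnegative and submodular. Take extensions $G_t$ with $\varphi(G_t)\to0$, all of the same dimension, with this dimension as large as possible. Since
$$\varphi(G_t+G_{t+1})\le\varphi(G_t)+\varphi(G_{t+1})\to0,$$
maximality forces $G_t=G_{t+1}$ for all large $t$. This subspace has price $\mu$. Now minimize over the finitely many $i$.

*The prices do not decrease.* Suppose two consecutive steps use the same transmitter. Then $F_{k+2}$ is an extension of $F_k$ whose price is an average of $\mu_k$ and $\mu_{k+1}$ with positive weights. If they use different transmitters, additivity shows that the second step could have been taken first, at the same price. In both cases $\mu_{k+1}\ge\mu_k$. Also $\mu_0\ge0$. Hence $p_k=\mu_k-\mu_{k-1}\ge0$, where $\mu_{-1}=0$.

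*The inequality.* Given $S$, the space $G=F_k+(S\cap F_{k+1})$ is either $F_k$ or an extension of $F_k$. By submodularity and the choice of $\mu_k$,
$$
\begin{aligned}
f(S\cap F_{k+1})-f(S\cap F_k)&\ge f(G)-f(F_k)\\
&\ge\mu_k(\dim G-\dim F_k)=\mu_k\big(r_{F_k}(S)-r_{F_{k+1}}(S)\big).
\end{aligned}
$$
Both inequalities are equalities when $S=E$. Sum over $0\le k<m$. The left side telescopes to $f(S)$. Since $r_{F_m}=0$, the right side sums to $\sum_kp_kr_{F_k}(S)$. ∎

**The converse for expanding channels.** Let $H$ be expanding. Lemmas 1 and 2, together with (2) and (3), give
$$
\begin{aligned}
M\sum_j(N-d_j)\ \ge\ M\sum_jf(S_j)\ &\ge\ \sum_kp_k\,M\sum_jr_{F_k}(S_j)\\
&\ge\ \sum_kp_k\,N\,r_{F_k}(E)=Nf(E)=N\sum_jd_j .
\end{aligned}
$$
This is the inequality in Theorem A.

### Step 3. Counting

**Lemma 3.** *If $q\le g^2$, then almost every $H$ is expanding.*

*Proof.* First suppose $q\le1$. Given $V$ as in (2), let $U_j$ be the space of row vectors annihilating $A_jV$. Put $v_i=\dim V_i$ and $u_j=\dim U_j=N-\dim A_jV$. Then
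$$U_jH_{ji}V_i=0\qquad(i\ne j). \tag{4}$$
Let $v$ and $u$ be the averages of the $v_i$ and of the $u_j$. Inequality (2) says exactly that $Nv+Mu\le MN$.

Fix the dimensions $v_i,u_j$. The subspaces range over a product of Grassmannians of dimension $\sum_i[v_i(M-v_i)+u_i(N-u_i)]$. For each choice of subspaces, (4) imposes $\sum_{i\ne j}v_iu_j$ independent linear conditions on $H$.

If the second number exceeds the first, the solutions $(H,U,V)$ of (4) form a manifold of smaller dimension than the space of channels. Its projection to that space has measure zero. There are finitely many choices of dimensions. So for almost every $H$, every $V$ satisfies
$$\sum_i\big[v_i(M-v_i)+u_i(N-u_i)\big]\ \ge\ \sum_{i\ne j}v_iu_j=K^2uv-\sum_iu_iv_i .$$

Put $t=Mv+Nu$. We may assume $t>0$, since otherwise $u=v=0$. Divide the last inequality by $K$ and use convexity of the quadratic form $v^2-uv+u^2$:
$$t\ \ge\ Kuv+\frac1K\sum_i(v_i^2-u_iv_i+u_i^2)\ \ge\ v^2+u^2+(K-1)uv\ \ge\ (K+1)uv .$$
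Therefore
$$t\,(Nv+Mu)=MN\big(v^2+u^2+(K-1)uv\big)+q\,uv\ \le\ MN\,t+\frac{t}{K+1}.$$
Thus the integer $K(Nv+Mu)$ is less than $KMN+1$. Hence $Nv+Mu\le MN$, as required. This covers all of Regime 2, and every coprime pair allowed by the lemma.

In general, the pair $(M/g,N/g)$ has parameter $q/g^2\le1$, so it has an expanding channel. We claim that a block-diagonal sum $H'\oplus H''$ of expanding channels with the same antenna ratio is expanding.

Given $V$, let $V'$ be its intersection with the first summand and $V''$ its projection to the second. Both have the product form in (2), and $\dim V=\dim V'+\dim V''$. The space $A_jV$ contains $A_j'V'$ in the first summand and projects onto $A_j''V''$ in the second. So $\dim A_jV\ge\dim A_j'V'+\dim A''_jV''$, which proves the claim. Taking $g$ copies gives an expanding channel for $(M,N)$.

Finally, $H$ fails to expand exactly when (4) has a solution with $Nv+Mu>MN$. Grassmannians are projective varieties, so such $H$ form a Zariski closed set. This set is not the whole space, so it has measure zero. ∎

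Together with (1), this proves Theorem A. ∎

## 3. The conditional theorem

Genie chains are described in [1, §4] by four rules and by examples. In our notation they are the following objects. One keeps a stock of *exposed spaces*, each contained in a single $E_i$. The stock is initially empty, and there are two moves.

* **Genie step at receiver $j$.** The genie consists of spaces $O_1,\dots,O_r$ and a fresh space $G\subseteq E_i$, possibly zero, for some $i\neq j$. Each $O_a$ is either removed from the stock or is a whole space $E_l$. The size and independence requirements are that $\dim S_j=N$ and
$$\bigoplus_{l\ne j}E_l=P\oplus G,\qquad\text{where }P=S_j\oplus O_1\oplus\dots\oplus O_r.$$
The newly exposed space $P\cap E_i$ is added to the stock.
* **Combination.** Two stock spaces $O,O'\subseteq E_i$ are replaced by $O+O'$ and $O\cap O'$.

A *genie chain* is a sequence of moves after which the stock contains only zero spaces and whole spaces $E_l$. In the language of [1], all entropies of proper subspaces have cancelled. The chains in [1] have $M$ genie steps; we allow any positive number.

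**Proof of Theorem B, first assertion.** Let $f$ be admissible, with $f(E_i)=\delta$ for all $i$. Put $\psi(S)=f(S)-(\delta/M)\dim S$. This function is submodular and vanishes on every sum of whole spaces $E_l$.

Track the total of $\psi$ over the stock. A combination does not increase it. A genie step increases it by at most $\psi(S_j)$, because $\psi(E_i)=\psi(P+E_i)=0$ gives
$$\psi(P\cap E_i)\le\psi(P)\le\psi(S_j)+\sum_a\psi(O_a).$$
The total starts and ends at zero. So $\psi(S_j)\ge0$ at some genie step, that is,
$$f(S_j)\ge N\delta/M\quad\text{for some }j. \tag{5}$$
If $(\delta,\dots,\delta)$ is achievable, Lemma 1 gives $N-\delta\ge N\delta/M$. Hence $\delta\le MN/(M+N)$. ∎

With (1), this is [1, Theorem 1]. The second assertion follows from the fact that Lemma 3 is sharp.

**Lemma 4.** *If $q>g^2$, then for every $H$ the system (4) has a solution with all $\dim V_i=v$, all $\dim U_j=u$, and $v/M+u/N>1$.*

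*Proof.* We use induction on $M+N$. By transposing (4), we may assume $M\le N$. Put $M'=(K-1)M-N$, so that $q=M^2-M'N$.

If $M'<0$, take $v=M$ and $u=-M'$. The case $M'=0$ would give $q=M^2=g^2$, so it does not occur.

Suppose $M'>0$. Since $q>0$, we have $M'<M$. For each $j$, choose an $M'$-dimensional subspace $L_j$ of the kernel of $A_j$ in $\bigoplus_{i\ne j}\mathbb C^M$. The coordinate projections $L_j\to\mathbb C^M$, for $i\ne j$, are the cross links of a channel with antenna numbers $(M',M)$. This pair has the same $q$ and $g$.

Apply the induction hypothesis to this channel, and let $V_i$ be the common kernel of its $i$th space of receive vectors. We obtain spaces $V_i\subseteq\mathbb C^M$ of a common dimension $v$, and spaces
$$V_j'\subseteq L_j\cap\bigoplus_{i\ne j}V_i$$
of a common dimension $v'$, with $v'/M'>v/M$. Since $A_j$ annihilates $V_j'$,
$$\dim A_jV\le w:=(K-1)v-v'<Nv/M .$$
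Take $u=N-w$, and choose each $U_j$ inside the annihilator of $A_jV$. ∎

**Proof of Theorem B, second assertion.** Suppose $q>g^2$. Take $V$ from Lemma 4, and let $F\subseteq E$ be its annihilator. The function $r_F(S)=\dim(S+F)-\dim F$ is admissible, and $r_F(E_i)=v$ for all $i$. For every $j$ we have $r_F(S_j)\le N-u<Nv/M$. By (5), no genie chain exists. ∎

## Appendix. The known bound (1) over $\mathbb C$

This is the scheme of [2], with a complex Diophantine theorem in place of the real one. It plays no part in the converse.

Kleinbock's theorem [15, Theorem 1.1] implies the following. If $\tau_1,\dots,\tau_m$ are distinct monomials in complex variables $z$, then for almost every $z$ there is $c>0$ such that
$$\Big|\sum_la_l\tau_l(z)\Big|\ge c\,\|a\|_\infty^{-m/2}\qquad\text{for all }a\in\mathbb Z^m\setminus\{0\}. \tag{6}$$
Indeed, it gives the Diophantine exponent $(m-2)/2$ almost everywhere for the map $(\tau_l/\tau_1)_{l\ge2}$.

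Our variables are the entries of $H$ and auxiliary numbers $\gamma_1,\dots,\gamma_N$. By Fubini's theorem, for almost every $H$ we can fix the $\gamma_b$ so that (6) holds for every finite set of monomials.

For $1\le b\le N$, consider the $D=K^2MN-KM$ entries of $H$ outside the $b$th rows of the direct matrices $H_{jj}$. Let $T_b(L)$ consist of $\gamma_b$ times the monomials in these entries with all exponents less than $L$. Put $m=ML^D+N(L+1)^D$. Each transmit antenna sends
$$Q^{m/2+1}\sum_b\sum_{\tau\in T_b(L)}s_\tau\,\tau,$$
using its own independent symbols $s_\tau$, uniform on $\{1,\dots,Q\}$. The power is $O(Q^{m+4})$.

At antenna $b$ of receiver $j$, the desired symbols indexed by $T_b(L)$ arrive on the $ML^D$ distinct monomials $(H_{jj})_{ba}\tau$. All other symbols arrive on $\bigcup_{b'}T_{b'}(L+1)$, which contains none of those monomials. So the noiseless output is a scaled integer combination of $m$ distinct monomials, with coefficients at most $KMQ$.

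By (6), the minimum distance tends to infinity with $Q$. Each receiver therefore recovers all its $MNL^D$ symbols with vanishing error probability. Fano's inequality and an outer random code give rate $(1-o(1))MNL^D\log Q$ per user. Hence $d\ge MNL^D/(m+4)$, and letting $L\to\infty$ gives (1).
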